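\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\F}{F}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{ThmA}{Theorem \ref{thm:example}}
\newtheorem*{ThmB}{Theorem \ref{thm:polyhedra}}
\newtheorem*{ThmC}{Theorem \ref{thm:kernels}}
\theoremstyle{definition}
\newtheorem{Question}[Lemma]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\title[Sigma invariants which do not stabilise]{Groups of type $\F_\infty$ whose Sigma invariants do not stabilise}
\author{Claude}
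\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bieri--Neumann--Strebel--Renz invariants $\Sigma^m(G)$ of a group of type $\F_\infty$ need not stabilise, and that their intersection $\Sigma^\infty(G)$ need not be open. We attach a group of type $\F_\infty$ to any finite system of weighted tiles and calculate all of its invariants. As an application we determine exactly which sets of epimorphisms from a group of type $\F_\infty$ onto $\ZZ$ can be the set of those with kernel of type $\F_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Bieri, Neumann, Strebel, and Renz \cite{BNS,BR,Renz} attach to a group $G$ of type $\F_\infty$ a sequence
\[
 S(G)\supseteq\Sigma^1(G)\supseteq\Sigma^2(G)\supseteq\cdots
\]
of subsets of its character sphere, with intersection $\Sigma^\infty(G)$. For $m\le\infty$, an epimorphism $\chi:G\to\ZZ$ has kernel of type $\F_m$ exactly when $[\chi]$ and $[-\chi]$ lie in $\Sigma^m(G)$. A central theorem of the subject is that $\Sigma^m(G)$ is open for finite $m$. Thus having a kernel of type $\F_m$ survives small perturbations of $\chi$, as does being induced by a fibration of a closed manifold over the circle.

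If $G$ has finite cohomological dimension then the sequence is eventually constant \cite{BR}, so $\Sigma^\infty(G)$ is open too. The invariants have also been calculated for a number of infinite-dimensional groups. Among them are Thompson's group $F$ \cite{BGK}, the group $QF$ \cite{NSJG}, the groups $F_{n,\infty}$ \cite{Zar}, the Stein group $F_{2,3}$ \cite{SZ}, and the Lodha--Moore groups \cite{LZ}. For each of these $\Sigma^2=\Sigma^\infty$. To our knowledge it has remained open whether the sequence always stabilises, and whether the openness theorem holds for $m=\infty$. We answer both questions negatively.

\begin{ThmA}
There is a group $G$ of type $\F_\infty$ with abelianisation $\ZZ^2$ such that:
\begin{enumerate}
 \item $\Sigma^m(G)\ne\Sigma^{m+1}(G)$ for all $m\ge5$.
 \item $\Sigma^\infty(G)$ consists of two antipodal points of the circle $S(G)$.
 \item Up to sign, exactly one epimorphism $G\to\ZZ$ has kernel of type $\F_\infty$.
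\end{enumerate}
\end{ThmA}

In Section \ref{sec:prescribing} we show that the sequence can be prescribed very freely. Let $S^{n-1}$ be the character sphere of $\ZZ^n$. For $u_1,\ldots,u_r\in\ZZ^n$ put
\[
 \Delta(u_1,\ldots,u_r)=\{[\chi]\in S^{n-1}:\chi(u_i)\le0\text{ for all }i\}.
\]
A \emph{rational polyhedron} is a finite union of such sets.

\begin{ThmB}
Let $\Delta_1,\Delta_2,\ldots$ be a computable sequence of rational polyhedra in $S^{n-1}$ and let $\Omega\subseteq\NN$ be recursively enumerable. There are a group $G$ of type $\F_\infty$ with abelianisation $\ZZ^n$ and integers $m_1<m_2<\cdots$ such that, for all $j$,
\[
 \Sigma^{m_j}(G)=S^{n-1}\setminus\bigcup_{i\le j,\ i\notin\Omega}\Delta_i .
\]
\end{ThmB}

For example, $\Sigma^\infty(G)$ can be a Cantor set, or the set of irrational points of a circle. In Section \ref{sec:kernels} we show that on rational points the theorem is best possible. A set $\mathcal A$ is $\Pi^0_2$ if there is a recursively enumerable set $\Omega$ of pairs such that $x\in\mathcal A$ if and only if $(x,k)\in\Omega$ for all $k\in\NN$.

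\begin{ThmC}[Kernels of type $\F_\infty$]
For a set $\mathcal A$ of epimorphisms $\ZZ^n\to\ZZ$ the following are equivalent.
\begin{enumerate}
 \item There are a group $G$ of type $\F_\infty$ and an epimorphism $\pi:G\to\ZZ^n$ such that $\mathcal A=\{\chi:\Ker(\chi\pi)\text{ is of type }\F_\infty\}$.
 \item $\mathcal A=-\mathcal A$ and $\mathcal A$ is $\Pi^0_2$.
\end{enumerate}
Moreover, $\pi$ may be taken to be the abelianisation map.
\end{ThmC}

Our starting point is the treatment of the quasi-automorphism groups $QF$, $\tilde QT$, and $\tilde QV$ by Nucinkis and St.~John-Green \cite[\S4]{NSJG}. They write each group as a semi-direct product in which a Thompson group permutes an infinite Coxeter-like generating set, with finitely many orbits of $k$-element subsets and stabilisers of type $\F_\infty$, and they study it through a Davis complex. We apply this idea to a right-angled Artin group whose generators include labelled rectangles in the unit square, permuted by $F\times F$. The resulting semi-direct product is a graph-wreath product in the sense of Kropholler and Martino \cite{KM}.

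The new ingredient is a family of extra generators, the \emph{holes}. In the defining flag complex they cone off every collection of rectangles which fails to cover the square. Only complete tilings then contribute to the invariants, each in a degree close to its number of tiles.

We define the groups in Section \ref{sec:groups} and show that they are of type $\F_\infty$ in Section \ref{sec:Finfty}. Sections \ref{sec:homology} and \ref{sec:BNSR} contain the calculation of the invariants, which is summarised in Theorem \ref{thm:formula}. Section \ref{sec:relations} compares the construction with earlier ones.

\begin{Remark}[Notation]
A \emph{character} is a homomorphism to $\RR$, and $S(G)$ is the set of non-zero characters modulo positive scalars. Throughout, $R$ is a non-zero commutative ring and $\Sigma^m(G,R)$ is the homological invariant over $R$. Groups act on complexes on the left, and our sign conventions are those of \cite{BGK}.
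\end{Remark}

\section{Introducing \texorpdfstring{$Q$, $L$, $H$, and $G$}{Q, L, H, and G}}\label{sec:groups}

Fix integers $n,r\ge1$ and a group $K$ with a finite classifying space.

\subsection{Tile systems}
A \emph{tile system} consists of:
\begin{itemize}
 \item a finite set $\mathcal T$ of \emph{labels};
 \item two subsets of $\mathcal T\times\mathcal T$, the permitted horizontal and vertical pairs;
 \item four subsets of $\mathcal T$, the labels permitted on the top, bottom, left, and right;
 \item \emph{weights} $w_0:\mathcal T\to K$ and $w_1,\ldots,w_r:\mathcal T\to\ZZ^n$.
\end{itemize}
A \emph{picture} $\tau$ is a non-empty rectangular array of labels in which all neighbouring pairs, and all labels along the four sides, are permitted. Its \emph{size} $|\tau|$ is its number of entries. Let $u_i(\tau)$ be the product of the weights $w_i$ along the bottom row, read from left to right. For $i\ge1$ this product is a sum in $\ZZ^n$. The \emph{weight} of $\tau$ is $(u_0(\tau),\ldots,u_r(\tau))$.

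\subsection{The group \texorpdfstring{$Q$}{Q}}
Let $D$ be the set of dyadic rationals in $[0,1]$. Thompson's group $F$ fixes $0$ and $1$ and is transitive on the $k$-element subsets of $D\cap(0,1)$, with stabilisers isomorphic to $F^{k+1}$. See \cite{CFP}, or \cite[Lemmas 3.2 and 3.3]{NSJG}, where this ordered set appears as the vertex set of the binary tree. The group $F$ is torsion-free and of type $\F_\infty$ \cite{BrownGeo}.

Let $B=\langle a,b\mid b^{-1}ab=a^2\rangle$ and let $\langle s\rangle$ be infinite cyclic. Define groups $Q_i$, subgroups $A_i,E_i\le Q_i$, and elements $x_i,y_i\in Q_i$ as follows.
\[
\begin{array}{c|ccccc}
 & Q_i & A_i & E_i & x_i & y_i\\ \hline
 i=0 & K*\langle s\rangle & K & 1 & s^{-2} & s^{-1}\\
 1\le i\le r & B\times\ZZ^n & \langle a\rangle & \langle a\rangle & 1 & b
\end{array}
\]
We regard the weights $w_i(t)$ as elements of $Q_i$. In every case,
\begin{equation}\label{eq:cosets}
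 w_i(t)\text{ centralises }E_i,\qquad x_i^{-1}E_ix_i\le A_i,\qquad y_i^{-1}E_iy_i\le A_i .
\end{equation}
Put
\[
 Q=F\times F\times Q_0\times Q_1\times\cdots\times Q_r ,
\]
and let $\pi:Q\to\ZZ^n$ be the sum of the $r$ coordinates lying in $\ZZ^n$.

\subsection{The complex \texorpdfstring{$L$}{L}}
We define a flag complex $L$ with three sorts of vertices.
\begin{itemize}
 \item A \emph{hole} is a point of $D\times D$.
 \item A \emph{tile} is a pair $\theta=(\rho,t)$. Here $\rho\subseteq[0,1]^2$ is a product of two non-degenerate closed intervals with endpoints in $D$, and $t$ is a label permitted on every side of the square which $\rho$ meets. We write $w_i(\theta)=w_i(t)$. If $\rho=[c,d]\times[0,e]$ then $\theta$ is a \emph{floor tile}, which \emph{begins} at $c$ and \emph{ends} at $d$.
 \item For $0\le i\le r$, the vertices of \emph{colour} $i$ are the cosets $qA_i$ and the pairs $(\theta,qE_i)$, where $q\in Q_i$ and $\theta$ is a floor tile.
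\end{itemize}
The edges are as follows.
\begin{enumerate}
 \item A hole is joined to all other vertices, except the tiles whose rectangles contain it.
 \item Two tiles are joined if their rectangles are distinct, their projections to each axis are equal or have disjoint interiors, and, in case the rectangles share a side, their labels form a permitted pair.
 \item A vertex $qA_i$ is joined to all tiles. A vertex $(\theta,qE_i)$ is joined to $\theta$ and to all tiles joined to $\theta$.
 \item Vertices of different colours are joined.
 \item A vertex $(\theta,qE_i)$ is joined to
 \[
 \begin{array}{ll}
  qx_iA_i & \text{if $\theta$ begins at $0$,}\\
  (\theta',qw_i(\theta)E_i) & \text{if $\theta'$ begins where $\theta$ ends,}\\
  qw_i(\theta)y_iA_i & \text{if $\theta$ ends at $1$.}
 \end{array}
 \]
\end{enumerate}
By \eqref{eq:cosets}, rule (5) does not depend on the representative $q$.

The group $F\times F$ acts on the square, and hence on holes, on tiles, and on the first entries of the pairs $(\theta,qE_i)$. The group $Q_i$ multiplies the cosets of colour $i$ on the left and fixes all other data. Together these give a simplicial action of $Q$ on $L$.

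\subsection{The groups \texorpdfstring{$H$ and $G$}{H and G}}
Let $\Gamma$ be the group generated by one copy of $\ZZ^n$ for each vertex of $L$, subject to the relations that copies at joined vertices commute. This is a right-angled Artin group, and $Q$ permutes the copies. Put
\[
 H=\Gamma\rtimes Q ,
\]
and extend $\pi$ to $H$ by the identity map on each copy of $\ZZ^n$.

The group $H$ is finitely generated and torsion-free. It has more characters than we want, and we remove them by a doubling. For each element $h\neq1$ of a finite generating set of $H$, amalgamate a copy of Higman's group with $H$ by identifying $\langle h\rangle$ with an infinite cyclic subgroup. Higman's group is perfect and has a finite classifying space \cite{DV}. The resulting group $\bar H\ge H$ is generated by perfect subgroups, so is perfect. Embed $H$ in $\bar H\times\ZZ^n$ by $h\mapsto(h,\pi(h))$, and put
\[
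 G=(\bar H\times\ZZ^n)*_H(\bar H\times\ZZ^n).
\]

\begin{Lemma}\label{lem:ab}
The projections of the two factors to $\ZZ^n$ induce an isomorphism $G/[G,G]\cong\ZZ^n$. Moreover $[G,G]=\bar H*_{H_0}\bar H$, where $H_0=\Ker(\pi:H\to\ZZ^n)$.
\end{Lemma}
\begin{proof}
The abelianisation is $\ZZ^n\oplus\ZZ^n$ modulo the elements $(\pi(h),-\pi(h))$, and $\pi$ is onto. It follows also that $G=[G,G]H$. So $[G,G]$ acts on the Bass--Serre tree with quotient a single edge, with the stated vertex and edge groups.
\end{proof}

From now on we identify characters of $G$ with characters $\chi$ of $\ZZ^n$. The restriction of such a character to $H$ is $\chi\pi$.

\section{Type \texorpdfstring{$\F_\infty$}{Finfty}}\label{sec:Finfty}

In this section we prove that $H$ and $G$ are of type $\F_\infty$.

\begin{Lemma}\label{lem:orbits}
For each $k$, the group $Q$ acts on the $k$-simplices of $L$ with finitely many orbits and with stabilisers of type $\F_\infty$.
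\end{Lemma}
\begin{proof}
An ordered $k$-simplex is specified by the sorts, colours, and labels of its vertices, by two tuples in $D$ of bounded length (the horizontal and vertical coordinates), and by a tuple of cosets of each colour. The factors of $Q$ act on these tuples separately, so we may treat them one at a time. Each factor $F$ has finitely many orbits on its tuples, and the stabilisers are finite powers of $F$.

Now consider the colour $i$, and suppose first that the simplex has a vertex $(\theta,qE_i)$. We may translate so that $q=1$. By rule (5) the other cosets of colour $i$ then come from a fixed finite list, and by \eqref{eq:cosets} they are fixed by $E_i$. So the stabiliser is $E_i$. If there is no such vertex then the simplex has at most one vertex of colour $i$, and the stabiliser is $Q_i$ or a conjugate of $A_i$.

All of $E_i$, $A_i$, and $Q_i$ are of type $\F_\infty$. Hence so is the pointwise stabiliser of a simplex, and this has finite index in the setwise stabiliser.
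\end{proof}

\begin{Theorem}[{\cite[Theorem 7.3.1]{Geo}}]\label{thm:brown}
If a group acts rigidly on an $(m-1)$-connected CW-complex, with finitely many orbits of cells and with stabilisers of type $\F_\infty$, then it is of type $\F_m$.
\end{Theorem}

The statement about $H$ below is a case of \cite[Theorem A]{KM}. We include the short argument.

\begin{Prop}\label{prop:Finfty}
The groups $H$, $\bar H$, and $G$ are of type $\F_\infty$.
\end{Prop}
\begin{proof}
Let $X$ be the universal cover of the Salvetti complex of $\Gamma$. It is a directed union of the corresponding complexes for finite sets of generators, so it is contractible. The group $H$ acts on $X$ preserving the orientations of edges, and $Q$ is the stabiliser of the vertex $1$.

Every $k$-cube has a unique $\Gamma$-translate with initial vertex $1$, and such cubes correspond to sets of $k$ commuting standard generators. The stabiliser of such a cube fixes $1$, so it is the stabiliser in $Q$ of this set. By Lemma \ref{lem:orbits} there are finitely many orbits of $k$-cubes, with stabilisers of type $\F_\infty$. Now apply Theorem \ref{thm:brown} to the barycentric subdivision of the $m$-skeleton of $X$, for each $m$.

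For $\bar H$ and $G$, apply the same theorem to the Bass--Serre trees.
\end{proof}

\section{The homology of \texorpdfstring{$L$}{L}}\label{sec:homology}

In this section we describe $L$ relative to two $Q$-invariant subcomplexes $L_0\subseteq L_1$. Let $L_0$ be the union of the closed stars of the holes. Let $L_1$ be the union of $L_0$ with all simplices which omit at least one of the colours $1,\ldots,r$. A \emph{tiling} is a simplex which consists of tiles whose rectangles cover the square.

\begin{Lemma}\label{lem:tilings}
The $(F\times F)$-orbits of tilings correspond bijectively to pictures. The stabiliser of a tiling fixes each of its tiles and is a finite power of $F$.
\end{Lemma}
\begin{proof}
By rule (2), the projections of the rectangles of a tiling subdivide each axis into intervals. The centre of each rectangle of the resulting grid must be covered, so each of these rectangles occurs, and it occurs only once. The labels form a picture. Conversely, a picture written on any dyadic grid of the right shape gives a tiling. The claims now follow from the properties of the action of $F$ on $D$.
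\end{proof}

\begin{Lemma}\label{lem:holes}
The complex $L_0$ is contractible. A simplex lies outside $L_0$ if and only if its tiles form a tiling, and in that case it contains no hole.
\end{Lemma}
\begin{proof}
Since $L$ is flag and the holes are pairwise joined, the intersection of the closed stars of holes $z_1,\ldots,z_k$ is a cone with apex $z_1$. By the nerve lemma every finite union of such stars is contractible, and hence so is $L_0$.

If the tiles of a simplex do not cover the square, then they miss a non-empty open subset, and so miss some hole. The simplex lies in the closed star of that hole. If they do cover the square, then no hole is joined to all of them.
\end{proof}

Let $\sigma$ be a tiling with picture $\tau$. Let $Y_i(\sigma)$ be the full subcomplex of $L$ on the vertices of colour $i$ which are joined to every tile of $\sigma$. Put
\[
 B_i(\tau)=\langle A_i,g_i\rangle\le Q_i,\qquad\text{where } g_i=x_i^{-1}u_i(\tau)y_i .
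\]

\begin{Lemma}\label{lem:forest}
Each $Y_i(\sigma)$ is a forest whose set of components is the $Q_i$-set $Q_i/B_i(\tau)$. Moreover:
\begin{enumerate}
 \item $B_0(\tau)=Q_0$ if and only if $u_0(\tau)=1$.
 \item For $i\ge1$, the map $a\mapsto a$, $b\mapsto(b,u_i(\tau))$ is an isomorphism $B\to B_i(\tau)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (2) the inverse is the projection to $B$. For (1) write $u=u_0(\tau)$, so that $g_0=s^2us^{-1}$. If $u=1$ then $g_0=s$. If $u\ne1$ then for $l\ge1$ the normal form
\[
 g_0^l=s^2u(su)^{l-1}s^{-1}
\]
has at least three syllables, and begins and ends with a power of $s$. So no cancellation occurs in an alternating product of non-trivial elements of $K$ and non-zero powers of $g_0$, and no such product equals $1$ or $s$. This proves (1), and shows that $B_0(\tau)=K*\langle g_0\rangle$ in both cases. Thus for every $i$ the group $B_i(\tau)$ is an HNN-extension of $A_i$ with stable letter $g_i$ and edge group $E_i$.

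Let $\theta_1,\ldots,\theta_k$ be the floor tiles of $\sigma$, from left to right. A tile outside $\sigma$ overlaps the interior of a tile of $\sigma$, so is not joined to it. By rule (3), the vertices of $Y_i(\sigma)$ are therefore the cosets $qA_i$ and the pairs $(\theta_l,qE_i)$. By rule (5), the pairs are partitioned into paths, one for each coset $qE_i$, of the form
\[
 qx_iA_i,\quad(\theta_1,qE_i),\quad(\theta_2,qw_i(\theta_1)E_i),\quad\ldots,\quad qu_i(\tau)y_iA_i .
\]
Note that $x_i$ normalises $E_i$. Putting $q'=qx_i$, we see that $Y_i(\sigma)$ is a subdivision of the graph with vertex set $Q_i/A_i$ in which an edge $q'E_i$ joins $q'A_i$ to $q'g_iA_i$. This graph consists of one copy of the Bass--Serre tree of $B_i(\tau)$ for each coset of $B_i(\tau)$.
\end{proof}

For each picture $\tau$ choose a tiling $\sigma$ representing it, and put
\[
 P_\tau=\Stab_{F\times F}(\sigma)\times B_1(\tau)\times\cdots\times B_r(\tau),\qquad W_\tau=\tilde H_0(Y_0(\sigma)).
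\]
Thus $W_\tau$ is a $\ZZ Q_0$-module which is free as an abelian group, and it is zero if and only if $u_0(\tau)=1$. We let $P_\tau$ act trivially on it.

\begin{Prop}\label{prop:chains}
The complex $C_*(L,L_1)$ is a direct sum of complexes of $\ZZ Q$-modules, one for each picture $\tau$. The homology of the summand for $\tau$ is concentrated in degree $|\tau|+r$, where it is $\ZZ Q\otimes_{\ZZ[Q_0\times P_\tau]}W_\tau$.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:holes} and rule (4), the simplices outside $L_1$ are the unions $\sigma\cup\eta_0\cup\cdots\cup\eta_r$. Here $\sigma$ is a tiling and $\eta_i$ is a simplex of $Y_i(\sigma)$, and only $\eta_0$ may be empty. Deleting a tile gives a face in $L_0$. Deleting the only vertex of some $\eta_i$ with $i\ge1$ gives a face in $L_1$. So, up to signs, $C_*(L,L_1)$ is the direct sum over all tilings of the complexes
\[
 \tilde C_*(Y_0(\sigma))\otimes C_*(Y_1(\sigma))\otimes\cdots\otimes C_*(Y_r(\sigma)),
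\]
each shifted up by $|\tau|+r$. This number is the dimension of the simplex when every $\eta_i$ is a single vertex. By Lemma \ref{lem:forest} and the K\"unneth formula, the only homology of the tensor product is $W_\tau\otimes\bigotimes_{i\ge1}\ZZ[Q_i/B_i(\tau)]$, in degree $0$. Now collect the tilings into orbits using Lemma \ref{lem:tilings}.
\end{proof}

\section{Bieri--Neumann--Strebel--Renz invariants}\label{sec:BNSR}

In this section we calculate the invariants of $G$.

\begin{Theorem}[The invariants of $G$]\label{thm:formula}
For all $m\ge1$ and all $R$ we have $\Sigma^m(G)=\Sigma^m(G,R)$. A point $[\chi]$ lies outside this set if and only if there is a picture $\tau$ such that
\[
 u_0(\tau)\ne1,\qquad[\chi]\in\Delta(u_1(\tau),\ldots,u_r(\tau)),\qquad|\tau|+r+2+d\le m,
\]
where $d$ is the number of $i\ge1$ with $\chi(u_i(\tau))<0$.
\end{Theorem}

We first collect the results that we quote. Let $J$ be a group of type $\F_\infty$ and $\psi$ a character of $J$. The \emph{Novikov ring} $\widehat{RJ}_\psi$ consists of the formal sums $\sum r_gg$ which, for each $c\in\RR$, have only finitely many non-zero terms with $\psi(g)\le c$. Put
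\[
 \ell_R(J,\psi)=\inf\{m:H_m(J;\widehat{RJ}_\psi)\ne0\}.
\]
We allow $\psi=0$, in which case the Novikov ring is $RJ$ and $\ell_R(J,0)=0$.

\begin{Theorem}\label{thm:known}
Let $J$ and $J'$ be of type $\F_\infty$, with characters $\psi$ and $\psi'$.
\begin{enumerate}
 \item If $\psi\ne0$, then $[\psi]\in\Sigma^m(J,R)$ if and only if $m<\ell_R(J,\psi)$.
 \item We have $\Sigma^1(J)=\Sigma^1(J,R)$, and $\Sigma^m(J)=\Sigma^2(J)\cap\Sigma^m(J,\ZZ)$ for $m\ge2$. A ring homomorphism $R\to R'$ gives $\Sigma^m(J,R)\subseteq\Sigma^m(J,R')$.
 \item A subgroup $N\ge[J,J]$ is of type $\F_m$ (respectively $\FP_m$) if and only if the class of every non-zero character vanishing on $N$ lies in $\Sigma^m(J)$ (respectively $\Sigma^m(J,\ZZ)$).
 \item For $R=\ZZ$ we have $\ell_R(J\times J',\psi+\psi')\ge\ell_R(J,\psi)+\ell_R(J',\psi')$. If $R$ is a field then equality holds.
 \item If $\beta:B\to\ZZ$ is given by $\beta(a)=0$ and $\beta(b)=1$, then $[\beta]\in\Sigma^\infty(B)$ and $[-\beta]\notin\Sigma^1(B)$.
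\end{enumerate}
\end{Theorem}

Part (1) is Sikorav's criterion, proved in this generality in \cite[\S5]{Fisher}. Parts (2) and (3) are from \cite{BR,Renz}. Part (4) combines Meinert's inequality with the product formula of Bieri and Geoghegan \cite[Theorems 1.2 and 1.3]{BG}. Part (5) is a case of \cite[Theorem 2.1]{BGK}.

Fix a non-zero character $\chi$ of $G$ and let $M=\widehat{RG}_\chi$, viewed as a right module. If a subgroup $J\le G$ acts on a simplicial pair $(X,X')$, we write $H^J_*(X,X')$ for its equivariant homology with coefficients in $M$ \cite[VII.7]{Brown}. This is the hyper-Tor of $M$ and $C_*(X,X')$ over $\ZZ J$. For contractible $X$ we have $H^J_*(X)=H_*(J;M)$.

\begin{Lemma}\label{lem:central}
Let $J\le G$.
\begin{enumerate}
 \item If $J$ has a central element $z$ with $\chi(z)\ne0$, then $H_*(J;M)=0$.
 \item Suppose that each simplex of $X$ outside $X'$ is fixed pointwise by an element $z$ which is central in its stabiliser and has $\chi(z)\ne0$. Then $H^J_*(X,X')=0$.
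\end{enumerate}
\end{Lemma}
\begin{proof}
Replacing $z$ by $z^{-1}$ if necessary, assume $\chi(z)>0$. Then $1-z$ has inverse $\sum_{k\ge0}z^k$, so it acts as an automorphism of the $J$-module $M$. A central element acts trivially on homology, so this automorphism induces the zero map. This proves (1). The same argument shows that the first page of the equivariant spectral sequence vanishes, which proves (2).
\end{proof}

\begin{Prop}\label{prop:davis}
For all $m$ we have $H_m(G;M)\cong H_{m-1}(H;M)\cong H^Q_{m-2}(L)$.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:central}, both factors $\bar H\times\ZZ^n$ of $G$ have zero homology with coefficients in $M$. The Mayer--Vietoris sequence gives the first isomorphism.

For a possibly empty simplex $\eta$ of $L$, let $\Gamma_\eta$ be the direct product of the copies of $\ZZ^n$ at its vertices. The \emph{Davis complex} $\mathcal U$ of $\Gamma$ is the geometric realisation of the poset of all cosets $g\Gamma_\eta$. For a graph product over a finite graph this complex is contractible \cite{Davis}. Hence so is $\mathcal U$, being a directed union of such complexes. The group $H$ acts on it by
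\[
 (g,q)\cdot g'\Gamma_\eta=g\,q(g')\,\Gamma_{q\eta}.
\]
Every simplex is a translate of a chain $\Gamma_{\eta_0}<\cdots<\Gamma_{\eta_k}$, and the stabiliser of this chain is $\Gamma_{\eta_0}\rtimes\bigcap_j\Stab_Q(\eta_j)$.

Let $\mathcal U'$ be the subcomplex spanned by the cosets with $\eta\ne\emptyset$. Choose $v\in\ZZ^n$ with $\chi(v)\ne0$. If $\eta_0\ne\emptyset$ then $(v,\ldots,v)\in\Gamma_{\eta_0}$ is central in the stabiliser above, and $\chi$ does not vanish on it. So $H^H_*(\mathcal U')=0$ by Lemma \ref{lem:central}, and therefore $H_*(H;M)\cong H^H_*(\mathcal U,\mathcal U')$.

Each simplex outside $\mathcal U'$ has exactly one vertex $g\Gamma_\emptyset$. These vertices form a single orbit. The vertex $\Gamma_\emptyset$ has stabiliser $Q$, and its link is the barycentric subdivision of $L$. By Shapiro's lemma $H^H_*(\mathcal U,\mathcal U')\cong H^Q_*(CL,L)$, where $CL$ is the cone on $L$. Finally $H^Q_*(CL)=H_*(Q;M)=0$, since the factor $\ZZ^n$ of $Q_1$ is central in $Q$. The exact sequence of the pair gives the second isomorphism.
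\end{proof}

\begin{Cor}\label{cor:sum}
For all $m$,
\[
 H_m(G;M)\cong\bigoplus_\tau\Tor^{\ZZ[Q_0\times P_\tau]}_{m-|\tau|-r-2}(M,W_\tau),
\]
where the sum is over all pictures.
\end{Cor}
\begin{proof}
Since $L_0$ is contractible, $H^Q_*(L_0)=H_*(Q;M)=0$. A simplex omitting a colour $i\ge1$ is fixed pointwise by the central factor $\ZZ^n$ of $Q_i$, so $H^Q_*(L_1,L_0)=0$. Hence $H^Q_*(L)\cong H^Q_*(L,L_1)$. Now use Propositions \ref{prop:chains} and \ref{prop:davis} and Shapiro's lemma.
\end{proof}

The next two lemmas locate the first non-zero term of each summand.

\begin{Lemma}\label{lem:tor}
Suppose $W_\tau\ne0$. Then
\[
 \inf\{j:\Tor_j^{\ZZ[Q_0\times P_\tau]}(M,W_\tau)\ne0\}=\ell_R(P_\tau,\chi|_{P_\tau}).
\]
\end{Lemma}
\begin{proof}
Write $P=P_\tau$ and $\ell=\ell_R(P,\chi|_P)$, and let $\Lambda\subseteq M$ be the Novikov ring of $P$. Take free resolutions $\mathbf C\to W_\tau$ over $\ZZ Q_0$ and $\mathbf C'\to\ZZ$ over $\ZZ P$. Since $\Lambda$ commutes with $Q_0$, the complex $\mathbf D=M\otimes_{\ZZ Q_0}\mathbf C$ consists of right $\Lambda$-modules. The Tor groups are the homology of
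\[
 \mathbf D\otimes_{\ZZ P}\mathbf C'=\mathbf D\otimes_\Lambda(\Lambda\otimes_{\ZZ P}\mathbf C').
\]
The free complex $\Lambda\otimes_{\ZZ P}\mathbf C'$ is exact below degree $\ell$, so it is homotopy equivalent to a complex which vanishes below that degree. Hence $\Tor_j=0$ for $j<\ell$.

For $c\in C_0$ write $\bar c$ for its image in $W_\tau$. As $W_\tau$ is non-zero and free abelian, there are an additive map $f:W_\tau\to\ZZ$ and an element $c_0\in C_0$ with $f(\bar c_0)=1$. Define $D_0\to\Lambda$ by
\[
 \Big(\sum_{g\in G}r_gg\Big)\otimes c\longmapsto\sum_{p\in P}\Big(\sum_{q\in Q_0}r_{qp}\,f(q\bar c)\Big)p .
\]
Since $\chi(Q_0)=0$, the inner sums are finite and the result lies in $\Lambda$. This map is $P$-equivariant, vanishes on boundaries, and is left inverse to $\lambda\mapsto\lambda\otimes c_0$. So $\Lambda$, placed in degree $0$, is a retract of $\mathbf D$ over $\ZZ P$. Thus $H_j(P;\Lambda)$ is a summand of $\Tor_j$ for every $j$. If $\ell$ is finite, it follows that $\Tor_\ell\ne0$.
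\end{proof}

\begin{Lemma}\label{lem:length}
If $\chi(u_i(\tau))>0$ for some $i\ge1$, then $\ell_R(P_\tau,\chi|_{P_\tau})=\infty$. Otherwise it equals the number of $i\ge1$ with $\chi(u_i(\tau))<0$.
\end{Lemma}
\begin{proof}
The character vanishes on the first factor of $P_\tau$, which is of type $\F_\infty$. On $B_i(\tau)\cong B$ it is $\chi(u_i(\tau))\beta$, by Lemma \ref{lem:forest}. By Theorem \ref{thm:known}, over every ring $\ell_R(B,c\beta)$ is $\infty$, $0$, or $1$ according as $c$ is positive, zero, or negative. Theorem \ref{thm:known}(4) shows that the claimed value is correct over every field and is a lower bound over $\ZZ$. If $k$ is a residue field of $R$ then $\ell_\ZZ\le\ell_R\le\ell_k$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Recall that $W_\tau\ne0$ exactly when $u_0(\tau)\ne1$. The description of $\Sigma^m(G,R)$ follows from Theorem \ref{thm:known}(1), Corollary \ref{cor:sum}, and Lemmas \ref{lem:tor} and \ref{lem:length}. It does not depend on $R$. By Theorem \ref{thm:known}(2), it remains to show that $\Sigma^2(G)=S(G)$.

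Take $R=\ZZ$. Corollary \ref{cor:sum} gives $H_m(G;M)=0$ for $m\le2$, so $H_j(H;M)=0$ for $j\le1$ by Proposition \ref{prop:davis}. Restricting supports to $H$ shows that the Novikov ring of $H$ is a summand of the $H$-module $M$. Thus $[\chi\pi]\in\Sigma^1(H)$ for every $\chi\ne0$, and $H_0$ is finitely generated by Theorem \ref{thm:known}(3). By Lemma \ref{lem:ab}, $[G,G]$ is finitely presented. A second application of Theorem \ref{thm:known}(3) gives $\Sigma^2(G)=S(G)$.
\end{proof}

\section{Prescribing the invariants}\label{sec:prescribing}

In this section we apply Theorem \ref{thm:formula} to particular tile systems. The first needs only four labels.

\begin{Theorem}\label{thm:example}
There is a group $G$ of type $\F_\infty$ with abelianisation $\ZZ^2$ such that:
\begin{enumerate}
 \item $\Sigma^m(G)\ne\Sigma^{m+1}(G)$ for all $m\ge5$.
 \item $\Sigma^\infty(G)$ consists of two antipodal points of the circle $S(G)$.
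 \item Up to sign, exactly one epimorphism $G\to\ZZ$ has kernel of type $\F_\infty$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Take $n=r=2$, and labels $t_\epsilon,t'_\epsilon$ for $\epsilon=\pm1$. Permit no vertical pairs, and permit the horizontal pairs $(t_\epsilon,t'_\epsilon)$ and $(t'_\epsilon,t'_\epsilon)$. Permit only the labels $t_\epsilon$ on the left, and all labels on the other sides. Let $K$ be infinite cyclic and let $w_0$ send every label to the same generator. With $e_1,e_2$ the standard basis of $\ZZ^2$, put
\[
 w_1(t_\epsilon)=\epsilon e_2+e_1,\qquad w_2(t_\epsilon)=\epsilon e_2-e_1,\qquad w_1(t'_\epsilon)=w_2(t'_\epsilon)=\epsilon e_2 .
\]
There are two pictures of each size $k\ge1$, the rows $t_\epsilon t'_\epsilon\cdots t'_\epsilon$. They have $u_0\ne1$, $u_1=\epsilon ke_2+e_1$, and $u_2=\epsilon ke_2-e_1$.

Write $\chi=(x,y)$, where $x=\chi(e_1)$ and $y=\chi(e_2)$. By Theorem \ref{thm:formula}, $[\chi]\notin\Sigma^m(G)$ if and only if there is an integer $k\ge1$ with
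\[
 |x|=k|y|\text{ and }k+5\le m,\qquad\text{or}\qquad|x|<k|y|\text{ and }k+6\le m .
\]
So $[(k,1)]$ lies in $\Sigma^{k+4}(G)$ but not in $\Sigma^{k+5}(G)$, and $\Sigma^\infty(G)=\{[(\pm1,0)]\}$. Part (3) follows from Theorem \ref{thm:known}(3).
\end{proof}

For the general result we use the simulation of Turing machines by tiles, which goes back to Wang (see \cite{Berger}).

\begin{Lemma}\label{lem:turing}
Let $u^1,u^2,\ldots$ be elements of $K\times(\ZZ^n)^r$, given by a computable sequence of words in a finite generating set. There are a tile system and integers $N_k$ with $N_{k+1}>N_k+r$ such that:
\begin{enumerate}
 \item For each $k$, some picture has weight $u^k$ and size $N_k$.
 \item Every picture has, for some $k$, weight $u^k$ and size at least $N_k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a deterministic Turing machine with one tape, infinite to the right, which behaves as follows. Its tape alphabet includes the generators and their inverses. Started in the first cell of a blank tape, it runs forever. It is in a distinguished state $*$ exactly at times $T_1,T_2,\ldots$, where $T_{k+1}>T_k+r$. At time $T_k$ the generators and inverses on the tape, read from left to right, spell the $k^{\text{th}}$ word.

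A \emph{content} is a tape symbol, possibly carrying a state to mark the head. The labels are the triples $(c_-,c,c_+)$, where $c$ is a content and each of $c_-$ and $c_+$ is a content or an end marker $\#$. The rules are these.
\begin{itemize}
 \item The horizontal pairs are those of the form $((c_1,c_2,c_3),(c_2,c_3,c_4))$.
 \item On the left we require $c_-=\#$, and on the right $c_+=\#$.
 \item On the top we require $c$ to be blank, carrying the initial state if $c_-=\#$ and no state otherwise.
 \item On the bottom we require that $c$ carries no state other than $*$.
 \item A label may lie below $(c_-,c,c_+)$ if its middle entry is what $c$ becomes after one step, given these neighbours, and that step does not move the head from $c$ onto $\#$.
\end{itemize}
The weight of a label is the tape symbol of $c$ if this is a generator or the inverse of one, and is trivial otherwise.

By induction on the rows, the pictures are exactly the records of the run from time $0$ to some time $T_k$, on an initial segment of the tape containing all the cells visited so far. Such a picture has weight $u^k$. If $V_k$ is the number of cells visited by time $T_k$, then the smallest one has size $N_k=(T_k+1)V_k$. Since $V_{k+1}\ge V_k\ge1$, we have $N_{k+1}>N_k+r$.
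\end{proof}

We also need the groups of Boone and Britton (see \cite[Chapter 12]{Rotman}), which Collins and Miller showed to have finite aspherical presentations.

\begin{Theorem}[\cite{CM}]\label{thm:CM}
For each recursively enumerable $\Omega\subseteq\NN$ there are a group $K$ with a finite classifying space and a computable sequence of words $z_j$ in its generators such that $z_j=1$ in $K$ if and only if $j\in\Omega$.
\end{Theorem}

\begin{Theorem}\label{thm:polyhedra}
Let $\Delta_1,\Delta_2,\ldots$ be a computable sequence of rational polyhedra in $S^{n-1}$ and let $\Omega\subseteq\NN$ be recursively enumerable. There are a group $G$ of type $\F_\infty$ with abelianisation $\ZZ^n$ and integers $m_1<m_2<\cdots$ such that, for all $j$,
\[
 \Sigma^{m_j}(G)=S^{n-1}\setminus\bigcup_{i\le j,\ i\notin\Omega}\Delta_i .
\]
\end{Theorem}
\begin{proof}
Put $r=2n$. The cone over a rational polyhedron can be cut algorithmically into rational simplicial cones. A simplicial cone of dimension $e\ge0$ is defined by $e$ inequalities and $n-e$ equations, and hence by at most $r$ inequalities. Padding with zero vectors, we can therefore write each $\Delta_j$ as a union of finitely many sets $\Delta(u_1,\ldots,u_r)$, using at least one set for each $j$.

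List these sets as $\Delta^k=\Delta(u_1^k,\ldots,u_r^k)$ for $k\ge1$, starting with those for $\Delta_1$, then those for $\Delta_2$, and so on. Take $K$ from Theorem \ref{thm:CM}, and put $u_0^k=z_j$ if $\Delta^k$ was listed for $\Delta_j$. Apply Lemma \ref{lem:turing} to the elements $u^k=(u_0^k,\ldots,u_r^k)$, and let $G$ be the group of the resulting tile system.

Let $m=N_k+2r+2$. A picture of size at most $N_k$ satisfies the inequality in Theorem \ref{thm:formula} whatever the value of $d$. A picture of size at least $N_{k+1}$ never satisfies it. So the complement of $\Sigma^m(G)$ is the union of the $\Delta^l$ with $l\le k$ and $u_0^l\ne1$. Let $m_j$ be this value of $m$ for the last index $k$ listed for $\Delta_j$.
\end{proof}

\begin{Cor}
Each of the following is $\Sigma^\infty(G)$ for some group $G$ of type $\F_\infty$ with $S(G)=S^1$: a single point, a Cantor set, and the set of all irrational points.
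\end{Cor}
\begin{proof}
Take $\Omega=\emptyset$. The complement of a rational point is the union of a computable sequence of closed rational arcs. So is the complement of $\{[(1,y)]:y\in\mathcal C\}$, where $\mathcal C$ is the middle-thirds Cantor set. For the last example let the $\Delta_j$ run through the rational points.
\end{proof}

The degrees $m_j$ above depend on the running time of a machine, and our method does not prescribe them.

\begin{Question}
Can one always take $m_j=j+c$ in Theorem \ref{thm:polyhedra}, for some constant $c$?
\end{Question}

\section{Kernels of type \texorpdfstring{$\F_\infty$}{Finfty}}\label{sec:kernels}

In this section we classify the possible sets of epimorphisms with kernel of type $\F_\infty$. We start with a restriction which holds for every group of type $\F_\infty$. The proof does not assume that a resolution of finite type can be computed.

\begin{Prop}\label{prop:Pi2}
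Let $J$ be of type $\F_\infty$ and let $\pi:J\to\ZZ^n$ be onto. The set of epimorphisms $\chi:\ZZ^n\to\ZZ$ such that $\Ker(\chi\pi)$ is of type $\F_\infty$ is $\Pi^0_2$.
\end{Prop}
\begin{proof}
Write $\psi=\chi\pi$. The kernel is of type $\F_\infty$ if and only if it is finitely presented and $[\pm\psi]\in\Sigma^m(J,\ZZ)$ for all $m$.

The kernel is finitely presented if and only if there are a finitely presented group $N$, an automorphism of $N$, and an isomorphism $N\rtimes\ZZ\cong J$ under which $\psi$ becomes the projection to $\ZZ$. Isomorphisms between finitely presented groups can be enumerated, so this condition on $\chi$ is recursively enumerable.

For the second condition, define an \emph{$m$-complex} to be a chain complex $C_m\to\cdots\to C_0\to\ZZ$ in which each $C_i$ is a free $\ZZ J$-module with a given finite basis. Maps of $m$-complexes are chain maps which are the identity on $\ZZ$. Call an $m$-complex \emph{resolving} if it is the truncation of a free resolution. Resolving $m$-complexes exist, and every $m$-complex maps to each of them.

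Call a self-map \emph{positive} if all entries of its matrices are supported on elements $g$ with $\psi(g)>0$. We use the criterion of Bieri and Renz \cite[Theorem 4.1]{BR} in the following form: a resolving $m$-complex has a positive self-map if and only if $[\psi]\in\Sigma^m(J,\ZZ)$. Their statement uses self-maps which raise a valuation, and one passes between the two forms by taking a high power.

We claim that $[\psi]\in\Sigma^m(J,\ZZ)$ if and only if
\begin{equation}\label{eq:Pi2}
 \text{every $m$-complex maps to an $m$-complex with a positive self-map.}
\end{equation}
If $[\psi]\in\Sigma^m(J,\ZZ)$, take the target to be resolving. Conversely, suppose that $\mathbf C$ is resolving, that $f:\mathbf C\to\mathbf C'$ is a map, and that $\varphi$ is a positive self-map of $\mathbf C'$. There is a map $f'$ from $\mathbf C'$ to $\mathbf C$, and $f'\varphi^kf$ is positive for large $k$. This proves the claim.

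Equality in $\ZZ J$ is recursively enumerable. So we can list all $m$-complexes for all $m$, with their matrices written in terms of words. For a given entry of the list, the existence of the data required by \eqref{eq:Pi2} is recursively enumerable, uniformly in the entry and in $\chi$. Thus the condition that \eqref{eq:Pi2} holds for all $m$, for both $\psi$ and $-\psi$, is $\Pi^0_2$.
\end{proof}

\begin{Theorem}[Kernels of type $\F_\infty$]\label{thm:kernels}
For a set $\mathcal A$ of epimorphisms $\ZZ^n\to\ZZ$ the following are equivalent.
\begin{enumerate}
 \item There are a group $G$ of type $\F_\infty$ and an epimorphism $\pi:G\to\ZZ^n$ such that $\mathcal A=\{\chi:\Ker(\chi\pi)\text{ is of type }\F_\infty\}$.
 \item $\mathcal A=-\mathcal A$ and $\mathcal A$ is $\Pi^0_2$.
\end{enumerate}
Moreover, $\pi$ may be taken to be the abelianisation map.
\end{Theorem}
\begin{proof}
Proposition \ref{prop:Pi2} shows that (1) implies (2).

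Assume (2). Choose a recursively enumerable set $\Omega'$ such that $\chi\in\mathcal A$ if and only if $(\chi,k)\in\Omega'$ for all $k$. List computably all pairs $(\chi_j,k_j)$ consisting of an epimorphism and a natural number. Apply Theorem \ref{thm:polyhedra} with
\[
 \Delta_j=\{[\chi_j]\},\qquad\Omega=\{j:(\chi_j,k_j)\in\Omega'\}.
\]
For the resulting group, an epimorphism $\chi$ has $[\chi]\in\Sigma^\infty(G)$ if and only if $\chi\in\mathcal A$. Since $\mathcal A=-\mathcal A$, Theorem \ref{thm:known}(3) gives (1).
\end{proof}

Theorem \ref{thm:kernels} concerns only the rational points of the sphere. For the whole sphere we have the examples of Theorem \ref{thm:polyhedra} but no classification.

\begin{Question}
Which subsets of $S^{n-1}$ are of the form $\Sigma^\infty(G)$ with $G$ of type $\F_\infty$?
\end{Question}

\section{Relationships with other constructions}\label{sec:relations}

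Bestvina and Brady \cite{BB} discovered that the topology of a finite flag complex controls the finiteness properties of a kernel in the associated right-angled Artin group. Meier, Meinert, and VanWyk \cite{MMV} extended this to all the invariants of those groups. Proposition \ref{prop:davis} is an equivariant version of this principle. Related arguments for actions with a strong fundamental domain appear in \cite{AEM}. For a finite flag complex the Artin group is finite-dimensional, so its invariants stabilise. Our complex $L$ is infinite-dimensional, and the dependence on $\chi$ enters through the action of $Q$.

The work of Kropholler and Martino \cite{KM} generalises that of Bartholdi, Cornulier, and Kochloukova on permutational wreath products \cite{BCK}. Mendon\c{c}a \cite{Men} studies the invariants $\Sigma^1$ and $\Sigma^2$ of wreath products, using graph-wreath products as a tool. Fournier-Facio, Kropholler, Lyman, and Zaremsky \cite[\S3]{FKLZ} show that a graph-wreath product with infinite cyclic vertex groups over an infinite-dimensional flag complex is never of type $\F_\infty$ when the acting group lies in Kropholler's class $\mathbf H\mathfrak F$. This indicates why a group such as $F$ appears in our construction.

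Cavallo, Delgado, Kahrobaei, and Ventura \cite{CDKV} show that $\Sigma^1$ cannot be computed from a finite presentation. The groups here exhibit a different phenomenon. When $K$ is infinite cyclic, Theorem \ref{thm:formula} computes every $\Sigma^m(G)$, uniformly in $m$. Nevertheless, if $\Omega=\emptyset$ and the $\Delta_j$ enumerate a symmetric non-recursive set of rational points, then no algorithm decides which epimorphisms from this one group onto $\ZZ$ have kernel of type $\F_\infty$.

\end{document}
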